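\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hz}{\hat\zeta}
\newcommand{\h}{\mathrm{ht}\,}
\newcommand{\W}{\mathfrak W_p}
\newcommand{\RR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Exceptional zeros of Weng zeta functions]{On the exceptional zeros of Weng zeta functions for Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $T_0$ such that, for every Chevalley group over every number field, all zeros of Weng's zeta function with $|\Im s|\ge T_0$ are simple and on the critical line. Apart from finitely many cases, the number of zeros off the line equals the number of poles minus two, and the Riemann hypothesis holds if and only if $G/P$ is a projective space.
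\end{abstract}
\maketitle

\section{Introduction}

Weng \cite{We1} attached a zeta function to every split semisimple group $G$ and maximal parabolic subgroup $P$. It comes from a period of an Eisenstein series and can be expressed through the Dedekind zeta function. We look first at $SL(2)$.

Let $F$ be a number field of discriminant $d_F$. Let $\hz(s)=\hz(1-s)$ be its completed zeta function, scaled to have residue $1$ at $s=1$, and put $\xi(s)=s(s-1)\hz(s)$. The zeta function of $SL(2)$ is
\[
\frac{\hz(s+2)}{s}-\frac{\hz(s+1)}{s+2}=\frac{\xi(s+2)-\xi(s+1)}{s(s+1)(s+2)} .
\]
The two terms of the numerator have the same modulus only on $\Re s=-1$, so all zeros lie on that line (see \cite{LS}).

In general the zeta function $\hz_p(s)$ is a sum over part of the Weyl group. Up to a positive constant it depends only on a \emph{triple} $(F,\Phi,p)$. Here $\alpha_p$ is the simple root corresponding to $P$, and $\Phi$ is the irreducible root system containing it. The function has finitely many poles, all real. Komori \cite{Ko} proved that $\hz_p(s)=\hz_p(-c-s)$ for a certain positive integer $c$.

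\medskip\noindent
{\bf Conjecture} (Weng's Riemann hypothesis). Every zero of $\hz_p(s)$ has real part $-c/2$.
\medskip

Over $\Q$ this is known for $SL(n)$ with $n\le5$, for $Sp(4)$ and for $G_2$ \cite{LS,Su1,Su2,SW,Ki}. Ki, Komori and Suzuki \cite{KKS} proved the weak Riemann hypothesis over $\Q$: under a volume hypothesis, all but finitely many zeros are simple and on the critical line. Weng's monograph \cite{We2} develops the relation between stability and truncation on which the volume hypothesis rests, and also treats the weak Riemann hypothesis. These results concern one triple at a time. They leave open how the number and the height of the exceptional zeros depend on the triple. We prove the following three theorems, in which zeros and poles are counted with multiplicity.

\begin{theorem}[Uniform weak Riemann hypothesis]\label{T1}
There is an absolute constant $T_0$ such that, for every triple $(F,\Phi,p)$, all zeros of $\hz_p(s)$ with $|\Im s|\ge T_0$ are simple and lie on $\Re s=-c/2$.
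\end{theorem}

Let $I=I(G/P)$ be the number of nonconstant zeta factors used to normalize $\hz_p$ (Section \ref{S2}). It is at most a constant times the rank.

\begin{theorem}[Number of exceptional zeros]\label{T2}
For all but finitely many triples $(F,\Phi,p)$ the following statements hold.
\begin{enumerate}
\item All zeros of $\hz_p$ on the critical line are simple.
\item The number of zeros off the critical line equals the number of poles minus two. It is at most $2I-2$.
\item The Riemann hypothesis holds for $\hz_p$ if and only if $G/P$ is a projective space, that is, $(\Phi,p)$ is $(A_r,1)$, $(A_r,r)$ or $(C_r,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Position of exceptional zeros]\label{T3}
\leavevmode
\begin{enumerate}
\item Let $\epsilon>0$. For all but finitely many $F$ and for all $(\Phi,p)$, each zero off the critical line is within $\epsilon$ of a pole.
\item Let $G=SL(n)$ and $P=P_{p,n-p}$ with $p\le n/2$. If $p|d_F|$ exceeds an absolute constant, then there are exactly $2I-2=2p-2$ zeros off the critical line, and they are real and simple.
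\end{enumerate}
\end{theorem}

\begin{remark}
The theorems are unconditional; nothing is assumed about the zeros of $\zeta_F$. Theorem \ref{T3} shows that the bound $2I-2$ is sharp. The constant $T_0$ cannot be arbitrarily small (Remark \ref{R3}).
\end{remark}

\begin{remark}
Some triples must be excluded from Theorem \ref{T2}, since $G_2$ over $\Q$ satisfies the Riemann hypothesis. We have not determined the excluded set or computed $T_0$. In particular, the conjecture is left undecided for finitely many triples.
\end{remark}

From \cite{Ko} we use an explicit formula and an involution, and from \cite{KKS} a decomposition of the roots into chains. The factor that removes the poles in Section \ref{S5} comes from the polynomial that Hegde \cite{He} found for degenerate Eisenstein series. Our main estimate reflects the fact that most lattices of large rank are semistable, proved for $SL(n)$ over $\Q$ by Shapira and Weiss \cite{ShW}.

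Section \ref{S2} contains the definitions. Section \ref{S3} outlines the proof, and Section \ref{S4} illustrates it for $SL(3)$. Sections \ref{S5} to \ref{S7} carry out its three steps. The longer proofs are postponed to Sections \ref{S8} to \ref{S12}. The appendix concerns the volume hypothesis.

\section{Definition of Weng zeta functions for $(G,P)$}\label{S2}

\subsection{Root system and chains}
Let $\Phi$ be a reduced irreducible root system of rank $r$, with base $\Delta=\{\alpha_1,\dots,\alpha_r\}$ numbered as in Bourbaki. We identify $B_2$ with $C_2$, and $(D_r,r-1)$ with $(D_r,r)$. Let $\varpi_i$ be the fundamental weights and $\rho=\sum\varpi_i$. Let $W$ be the Weyl group, with simple reflections $\sigma_i$ and longest element $w_0$. We write
\[
\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle,\qquad \h\alpha^\vee=\langle\rho,\alpha^\vee\rangle,\qquad \Phi_w=\Phi^+\cap w^{-1}\Phi^- .
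\]
For $J\subset\Delta$, let $\Phi_J$, $W_J$, $\rho_J$ be the root system, Weyl group and Weyl vector attached to $J$. For $\Delta_p=\Delta\setminus\{\alpha_p\}$ we write $\Phi_p$, $W_p$, $\rho_p$, and $w_p$ is the longest element of $W_p$. Put $\Sigma=\Phi^+\setminus\Phi_p$. The \emph{level} of $\alpha$ is $\langle\varpi_p,\alpha^\vee\rangle$.

Define $c$ by $2\rho-2\rho_p=c\varpi_p$. Then $r<c\le4r$ by \cite[Appendix 2]{KKS}. Throughout the paper
\[
z=s+c/2,\qquad\text{so that}\qquad \rho+s\varpi_p=\rho_p+z\varpi_p .
\]
In formulas involving $s$ or $z$, the letter $\lambda$ denotes this point. The critical line is $\Re z=0$.

\begin{lemma}[{\cite[Lemma 8.15]{KKS}}]\label{chains}
The set $\Sigma$ is a disjoint union of chains $L_1,\dots,L_I$ with the following properties. Consecutive coroots of a chain differ by an element of $\Delta_p^\vee$. Along $L_j$, the function $\lambda_\alpha$ runs through
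\[
k_jz+m\qquad(m=-l_j,\,-l_j+1,\dots,l_j),
\]
where $1\le k_j\le6$ and $2l_j\in\Z_{\ge0}$. The chain $L_1$ joins the lowest coroot of level one to the highest, so $k_1=1$ and $l_1=c/2-1$.
\end{lemma}

The numbers $2l_j+1$ are the dimensions of the irreducible summands of the dual nilradical under the principal $\mathfrak{sl}_2$ of the dual Levi algebra. Let $V_a$ be the irreducible module of dimension $a$. In type $A$ the nilradical is $V_p\otimes V_{r+1-p}$. In types $B$, $C$, $D$ it is $S^2V_p$ or $\wedge^2V_p$, together with at most one $V_p\otimes V_b$ and at most one further $V_p$. Each of these modules is multiplicity free. Hence, in all types,
\begin{equation}\label{mult}
\text{each value of $l_j$ occurs $O(1)$ times},\qquad l_j\ll r,\qquad I\ll r .
\end{equation}
Also $I=\min(p,r+1-p)$ in type $A$, and $I\le2p+1$ in types $B$, $C$, $D$.

The value $l_j=0$ occurs at most once. Indeed, the centralizer of the $\mathfrak{sl}_2$ is reductive, and the one-dimensional centre of the Levi algebra is a Cartan subalgebra of it. So the centralizer has dimension at most three.

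\subsection{Periods and zeta functions}
The period of $\Phi$ is
\[
\omega(\lambda)=\sum_{w\in W}\ \prod_{\alpha\in w^{-1}\Delta}\frac1{\lambda_\alpha-1}\prod_{\alpha\in\Phi_w}\frac{\hz(\lambda_\alpha)}{\hz(\lambda_\alpha+1)} .
\]
Let $\omega_p(s)$ be its iterated residue along $\lambda_\alpha=1$ $(\alpha\in\Delta_p)$, evaluated at $\rho+s\varpi_p$. Define
\[
\Pi(z)=\prod_{j=1}^I\hz(k_jz+l_j+1),\qquad \hz_p(s)=\Pi(z)\,\omega_p(s),\qquad \Theta(z)=\frac{\Pi(-z)}{\Pi(z)} .
\]
By \cite[Lemma 8.6]{KKS}, $\hz_p$ is Weng's zeta function up to a positive constant.

For $J\subset\Delta$, let $\nu(J)$ be the iterated residue at $\rho_J$ of the period of $\Phi_J$, with $\nu(\emptyset)=1$. The next lemma is the volume hypothesis of \cite{KKS}. Its proof is recalled in the appendix.

\begin{lemma}\label{vol}
We have $\nu(J)>0$ for every $F$ and $J$.
\end{lemma}

The residue of $\omega_p$ at $s=0$ is $\nu(\Delta)$, so $\hz_p$ has poles at $s=0$ and $s=-c$.

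\subsection{Parameters}
Let $K$ be a largest connected component of $\Delta_p$, with $K=\emptyset$ if $r=1$. Put
\[
D=3|d_F|,\qquad Q=Dr,\qquad d=r-|K|,\qquad \nu=\nu(\Delta_p\setminus K).
\]
By the theorems of Minkowski and Hermite, $[F:\Q]\ll\log D$, and only finitely many triples have $Q$ below a given bound.

Fix $0<\epsilon\le1/300$. The letter $\kappa$ denotes a small positive absolute constant, which may decrease from line to line. Constants $C$, implied constants and the meaning of ``large'' depend at most on $\epsilon$, unless we say that the triple is fixed.

\section{Outline of the proof}\label{S3}

\noindent{\bf 1.} We multiply $\hz_p$ by a polynomial of degree $2I$ to obtain an even entire function $\xi_p(z)$. We also sort the terms of $\omega_p$ into three kinds.

\medskip\noindent{\bf 2.} For large $Q$ we approximate $\omega_p(s)$ by $\nu/s-\nu\Theta(z)/(s+c)$. Unlike the approximation in \cite{KKS}, this one remains valid down to the real axis. It shows that $\xi_p$ has exactly $2I-2$ zeros with $|\Re z|>\epsilon$.

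\medskip\noindent{\bf 3.} The same approximation produces sign changes on the critical line. The growth of $\xi_p$ on the real axis then leaves room for only $2I-2$ further zeros, which are those of the second step.

\section{The case of $(SL(3),P_{2,1})$}\label{S4}

Here $c=3$, $I=d=1$, $\Theta(z)=\hz(s+1)/\hz(s+3)$, and
\begin{align*}
\omega_p(s)={}&\Bigl(\frac1s-\frac1{2\hz(2)(s+1)}\Bigr)-\frac{\hz(s+2)}{\hz(2)\,s(s+3)\,\hz(s+3)}\\
&-\Theta(z)\Bigl(\frac1{s+3}-\frac1{2\hz(2)(s+2)}\Bigr).
\end{align*}
The three groups of terms will be called initial, mixed and final. Every term other than $1/s$ and $-\Theta(z)/(s+3)$ contains $1/\hz(2)$, which tends to $0$ as $D\to\infty$.

In general, such a coefficient appears whenever a term breaks a component of $\Delta_p$ into smaller pieces. It is small if the field or the component is large. Over a fixed field, breaking a small component saves nothing. For this reason we single out $K$, and we need a separate saving for the mixed terms.

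\section{The first step of the proof}\label{S5}

\subsection{Decomposition of the period}
Let $\W=\{w\in W: w\Delta_p\subset\Delta\cup\Phi^-\}$ and $J_w=\Delta_p\cap w^{-1}\Delta$. We call $w\in\W$ \emph{initial} if $\Phi_w\cap\Sigma=\emptyset$ (equivalently $w\in W_p$), \emph{final} if $\Sigma\subset\Phi_w$, and \emph{mixed} otherwise. For $J\subset\Delta_p$ put
\[
v_J=\prod_{\alpha\in\Phi_p^+\setminus\Phi_J}\frac{\hz(\h\alpha^\vee)}{\hz(\h\alpha^\vee+1)},
\]
where $\hz(1)$ is read as $1$.

\begin{lemma}\label{terms}
For $w\in\W$, the set $\Phi_w\cap L_j$ is an upper segment $\{m\ge a_j\}$ of $L_j$, where $a_j\in\{-l_j,\dots,l_j+1\}$. We have $\omega_p=\sum_{w\in\W}\omega_{p,w}$ with
\begin{equation}\label{term}
\omega_{p,w}(s)=\frac{v_{J_w}M_w(z)}{\prod_{\alpha\in w^{-1}\Delta\setminus J_w}(\lambda_\alpha-1)},\qquad
M_w(z)=\prod_{j=1}^I\frac{\hz(k_jz+a_j)}{\hz(k_jz+l_j+1)} .
\end{equation}
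Moreover:
\begin{enumerate}
\item The map $w\mapsto w'=w_0ww_p$ is a bijection from the initial to the final elements. It satisfies $J_{w'}=-w_pJ_w$ and $\omega_{p,w'}(s)=\Theta(z)\,\omega_{p,w}(-c-s)$.
\item If $w$ is mixed, then $J_w\ne\Delta_p$ and $-l_1<a_1\le l_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A term of $\omega$ survives the residues exactly when $w\in\W$ \cite[Proposition 2.2]{Ko}. Let $J=J_w$. If $\alpha\in\Phi_p^+\setminus\Phi_J$, then $w\alpha$ has a negative coefficient on a simple root outside $wJ$. Thus $\Phi_w\cap\Phi_p=\Phi_p^+\setminus\Phi_J$, which gives the factor $v_J$.

Suppose that $w\alpha<0$, $\beta\in\Delta_p$, and $\alpha^\vee+\beta^\vee$ is a coroot. Then $w(\alpha^\vee+\beta^\vee)$ has height at most $0$, so it is negative (compare \cite[Lemma 8.1]{KKS}). Hence $\Phi_w\cap L_j$ is an upper segment, and the product over it telescopes.

Statement (1), which is Komori's involution, follows from $w'^{-1}\Delta=-w_pw^{-1}\Delta$ and $-w_p(\rho_p+z\varpi_p)=\rho_p-z\varpi_p$.

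For (2), recall two standard facts. Every coroot of level one lies on a path from the lowest to the highest one with steps in $\Delta_p^\vee$. Every coroot of positive level is a sum of coroots of level one. So $w$ is final if $L_1\subset\Phi_w$, and initial if $L_1\cap\Phi_w=\emptyset$. Lastly, if $J_w=\Delta_p$, then the sign of $w\alpha$ for $\alpha\in\Sigma$ is that of the level of the remaining element of $w^{-1}\Delta$. So $w$ is not mixed.
\end{proof}

\subsection{Passing to an entire function}
Put $z_j=(l_j+1)/k_j$, so that $z-z_1=s$. Define
\[
\xi_p(z)=\hz_p(s)\prod_{j=1}^I(z^2-z_j^2),\qquad
\Omega(\lambda)=\omega(\lambda)\prod_{\alpha\in\Phi^+}\frac{(\lambda_\alpha-1)\,\xi(\lambda_\alpha+1)}{\lambda_\alpha}.
\]
The functional equation of $\hz$ gives
\begin{equation}\label{Om}
\Omega(\lambda)=\sum_{w\in W}f(w\lambda),\qquad
f(\lambda)=\prod_{\alpha\in\Phi^+}\frac{\xi(\lambda_\alpha+1)}{\lambda_\alpha}\prod_{\alpha\in\Phi^+\setminus\Delta}(\lambda_\alpha-1).
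\end{equation}
This is an alternating entire function divided by $\prod_{\alpha>0}\lambda_\alpha$. Hence $\Omega$ is entire and $W$-invariant. It is also even, because $-w_0$ is a diagram automorphism.

\begin{proposition}\label{entire}
There are $C_1,C_2>0$, depending on the triple, such that
\begin{align}
\Omega(\rho+s\varpi_p)&=C_1\,\omega_p(s)\prod_{\alpha\in\Sigma}\frac{(\lambda_\alpha-1)\,\xi(\lambda_\alpha+1)}{\lambda_\alpha}\label{res1}\\
&=C_2\,\xi_p(z)\prod_{j=1}^I\ \prod_{m=1-l_j}^{l_j}\xi(k_jz+m).\label{res2}
\end{align}
The function $\xi_p$ is even and entire of order at most one.
\end{proposition}

\begin{proof}
Formula \eqref{res1} follows from the definitions. Formula \eqref{res2} follows from
\begin{equation}\label{tel}
\prod_{\alpha\in L_j}\frac{\lambda_\alpha-1}{\lambda_\alpha}=\frac{k_jz-l_j-1}{k_jz+l_j}.
\end{equation}
The double product in \eqref{res2} is even, so $\xi_p$ is even. By \eqref{term}, $\xi_p$ is a combination of products of functions $\xi(kz+a)$, and the coefficients are rational functions with poles at rational points. If $\xi$ has no rational zero, \eqref{res2} shows that these poles cancel.

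In general, replace $\xi(s)$ by $\xi(s)+ts(s-1)$. All the identities used remain valid, and for all but countably many $t$ there is no rational zero. As $t\to0$, the corresponding entire functions converge to $\xi_p$ uniformly on small circles about its possible poles. So $\xi_p$ is entire.
\end{proof}

\section{The second step of the proof}\label{S6}

Put $\eta=1/(I\log^3Q)$ and
\[
\RR=\bigl\{z:\ \Re z\ge0,\quad |z|\ge\eta,\quad |z-x|\ge\epsilon\ \text{ for all }\ 0\ne x\in\tfrac1{120}\Z\bigr\}.
\]

\begin{proposition}\label{main}
{\rm(1)} We have $1\ll\nu\ll1$. If $Q$ is large and $z\in\RR$, then $\Theta(z)\ll Q^{-\kappa\min(1,\Re z)}$ and
\begin{equation}\label{approx}
\omega_p(s)=\frac\nu s-\frac{\nu\,\Theta(z)}{s+c}+O\Bigl(\frac{Q^{-\kappa}}{1+|s|}+\frac{(Dd)^{-\kappa}}{(1+|s|)^2}\Bigr).
\end{equation}
If $d=1$, the error is $O(Q^{-\kappa r}/(1+|s|))$.

{\rm(2)} For any fixed triple, $s\,\omega_p(s)=\nu(\Delta_p)(1-\Theta(z))+o(1)$ as $z\to\infty$ in $\Re z\ge0$. Also $\Theta(z)\to0$ as $z\to\infty$ in $\Re z\ge1$.
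\end{proposition}

This is proved in Section \ref{S9}.

\begin{proposition}\label{off}
There is $T_1=T_1(\epsilon)$ with the following property. For large $Q$, the function $\xi_p$ has exactly $I-1$ zeros in $\Re z>\epsilon$. Each of them satisfies $|s|<T_1$, or $|z-z_j|<\epsilon$ for some $j\ge2$.

If $d=1$ or $Dd$ is large, we may take $T_1=0$. In that case the disc $|z-z_j|<\epsilon$ contains as many zeros as there are indices $i\ge2$ with $z_i=z_j$.
\end{proposition}

\begin{proof}
Let $g(z)=s\,\omega_p(s)/\nu$. In $\Re z>0$, the function $\xi_p$ equals $g(z)\prod_{j\ge2}(z-z_j)$ times a holomorphic function without zeros. For $z\in\RR$ with $\Re z\ge\epsilon$, Proposition \ref{main} gives
\[
g(z)=1+O(Q^{-\kappa\epsilon})+O\bigl((Dd)^{-\kappa}/(1+|s|)\bigr),
\]
and the last term is absent if $d=1$. So $|g-1|<1/2$ at such points if $|s|$ is large, if $d=1$, or if $Dd$ is large. The same inequality holds on the whole line $\Re z=\epsilon$, where $|s|\gg r$.

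By the argument principle, $g$ has equally many zeros and poles in $\Re z>\epsilon$. The same is true in each excluded disc on whose boundary $|g-1|<1/2$. All the assertions follow.
\end{proof}

\section{The third step of the proof}\label{S7}

Put $E(z)=\Pi(z)/(c/2-z)$. For $t>0$ let $\theta(t)=\arg E(it)$. The argument is continued through the first quadrant from the value $0$ on $(0,c/2)$. Since $|s|\gg r$ when $\Re z\le\epsilon$, formula \eqref{approx} gives
\begin{equation}\label{two}
\hz_p(s)=-\nu\bigl(E(z)+E(-z)\bigr)+O\bigl(Q^{-\kappa}|E(z)|\bigr)\qquad(z\in\RR,\ \Re z\le\epsilon).
\end{equation}

\begin{proposition}\label{centre}
If $Q$ is large, then $\hz_p(-c/2)<0$, and $\theta(t)<\pi/4$ for $0<t\le\eta$.
\end{proposition}

\begin{proposition}\label{count}
Fix any triple and an integer $m\ge0$. Let $0<\gamma_1<\gamma_2<\cdots$ satisfy $\xi_p(i\gamma_n)=0$. Suppose that
\[
\mathcal N(t):=\#\{n:\gamma_n\le t\}\ge\theta(t)/\pi-3/4-m
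\]
for all large $t$. Then $\xi_p(z)/\prod_n(1+z^2/\gamma_n^2)$ has at most $2(I-1+m)$ zeros.
\end{proposition}

\begin{proposition}\label{pole}
If $Q$ is large and $G/P$ is not a projective space, then $\hz_p$ has a pole with $-c/2<s<0$.
\end{proposition}

These are proved in Sections \ref{S10}, \ref{S11} and \ref{S12}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Q$ be large. Put $t_0=0$, and for $n\ge1$ let $t_n$ be the least $t>0$ with $\theta(t)=(n-\frac14)\pi$. It exists by Stirling's formula. By Proposition \ref{centre}, $\eta<t_1<t_2<\cdots$. By \eqref{two},
\[
\hz_p(-c/2+it)=-\nu|E(it)|\bigl(2\cos\theta(t)+O(Q^{-\kappa})\bigr)\qquad(t\ge\eta).
\]
So this real function has sign $(-1)^{n+1}$ at $t_n$ for $n\ge1$, and also for $n=0$ by Proposition \ref{centre}. Choose a zero $\gamma_n\in(t_{n-1},t_n)$. Then $\mathcal N(t)\ge\theta(t)/\pi-3/4$.

By Proposition \ref{count}, at most $2I-2$ zeros of $\xi_p$ remain after removing one zero at each $\pm i\gamma_n$. Proposition \ref{off} supplies $2I-2$ zeros with $|\Re z|>\epsilon$. Hence these are all the zeros off the line, and the zeros on the line are simple. This proves (1).

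Dividing $\xi_p$ by $\prod(z^2-z_j^2)$ gives (2). For a projective space $I=1$, so there is no zero off the line. Otherwise Proposition \ref{pole} gives at least four poles, and hence at least two zeros off the line. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For large $Q$, we have just seen that all zeros with $|\Im s|\ge T_1+1$ are simple and on the line. Only finitely many triples remain. For each of them, Proposition \ref{main}(2) and Lemma \ref{vol} give the above signs at $t_n$ for all large $n$. So Proposition \ref{count} applies with some $m$, and only finitely many zeros are multiple or off the line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) For large $D$ we may take $T_1=0$. Each disc $|z-z_j|<\epsilon$ with $j\ge2$ then contains equally many zeros and poles of $\hz_p$.

(2) Here $d=I=p$, and the $z_j$ are the distinct points $s=0,-1,\dots,1-p$. By Proposition \ref{off}, $\xi_p$ has exactly one zero near $s=-j$ for each $1\le j<p$. It is real by symmetry. We must show that it is not at $s=-j$ itself.

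In the usual coordinates, $\rho-j\varpi_p$ is a permutation of $\rho-p\varpi_j$. By \eqref{res2} and the invariance of $\Omega$, it is enough that $\xi_j$ does not vanish at $s=-p$. If $p=n/2$, this is Proposition \ref{centre}. Otherwise it follows from Proposition \ref{off}, because either $p\ge T_1$ or $D$ is large.
\end{proof}

\section{Preliminaries for the proof of Proposition \ref{main}}\label{S8}

We begin with a quantitative form of \cite[Lemma 9.1]{KKS} that is uniform in $F$.

\begin{lemma}\label{decay}
Let $\sigma=\Re x\ge1$ and $0\le\delta\le\min(\sigma-\frac12,\,2\sigma-2)$. Then
\[
|\xi(x-\delta)|\le(D|x|)^{-\kappa\delta}|\xi(x)| .
\]
In particular, $\xi'(\sigma)/\xi(\sigma)\ge\kappa\log(D\sigma)$ for $\sigma\ge1$.
\end{lemma}

\begin{proof}
We have $\xi(x)=\prod(1-x/\varrho)$, with conjugate zeros grouped together and $0<\beta=\Re\varrho<1$. Now
\[
\Bigl|\frac{x-\delta-\varrho}{x-\varrho}\Bigr|^2=1-\frac{\delta(2\sigma-\delta-2\beta)}{|x-\varrho|^2}.
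\]
The number $2\sigma-\delta-2\beta$ is always positive, and it is at least $\sigma-\beta$ if $\beta\le\frac12$. Therefore
\[
\log\Bigl|\frac{\xi(x-\delta)}{\xi(x)}\Bigr|\le-\frac\delta2\sum_{\beta\le1/2}\Re\frac1{x-\varrho}\le-\frac\delta{164}\,\Re\frac{\xi'}{\xi}(x+20).
\]
For the last step, note that $\Re(x+20-\varrho')^{-1}\le41\,\Re(x-\varrho)^{-1}$ when $\beta\le\frac12$ and $\varrho'\in\{\varrho,1-\bar\varrho\}$. Finally, Stirling's formula and the Euler product give
\[
\Re\frac{\xi'}\xi(x+20)\ge\frac12\log|d_F|+\frac{[F:\Q]}2\Bigl(\log\frac{|x+20|}{2\pi}-\frac12\Bigr)\gg\log(D|x|).\qedhere
\]
\end{proof}

\begin{lemma}\label{Mw}
Let $w\in\W$, $\Re z\ge0$ and $0<\tau\le\frac12$. For every $j$ with $a_j\le l_j$, suppose that $|k_jz+a_j-1|\ge\tau$, and that $|k_jz+a_j|\ge\tau$ unless $l_j=0$. Put $\delta_j=\min(l_j+1-a_j,\ 2k_j\Re z+l_j+a_j)$. Then
\[
|M_w(z)|\le e^{C\log^2\tau}\,(D|s+c|)^{-\kappa\delta_1}.
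\]
Here $\delta_1\ge1$ if $w$ is mixed, and $\delta_1\ge\min(1,\Re z)$ if $w$ is final.
\end{lemma}

\begin{proof}
Consider one factor with $a_j\le l_j$, and drop the index $j$. Let $x=kz+l+1$ and $y=kz+a$. Then $x-\delta$ is whichever of $y$ and $1-\bar y$ has real part at least $\frac12$, and $\delta\le2\Re x-2$. Lemma \ref{decay} gives
\[
|\hz(y)/\hz(x)|\le(1+\delta/\tau')^2(D|x|)^{-\kappa\delta},\qquad\tau'=\min(|y|,|y-1|).
\]
If $l>0$, then $\tau'\ge\tau$. If $l=0$, the first factor may be replaced by $|y+1|/|y-1|\le1+2/\tau$.

Set aside the factor $(D|x|)^{-\kappa\delta/2}\le1$. What remains is $O(\tau^{-2})$, because $D|x|\ge3$. It is at most $1$ if $l\ge C\log(1/\tau)$, because $|x|>l$ and either $\tau'\ge1$ or $\delta>l-1$. By \eqref{mult}, only $O(\log(1/\tau))$ chains have smaller $l$. Since $x=s+c$ for $j=1$, the bound follows. The claims on $\delta_1$ follow from Lemma \ref{terms}.
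\end{proof}

\begin{lemma}\label{vJ}
Suppose that $J\subset\Delta_p$ omits $n_1$ elements of $K$ and $n_2$ other elements of $\Delta_p$, and let $n=n_1+n_2$. Then
\[
v_J\ll Q^{-\kappa rn_1}(Dd)^{-\kappa dn_2}.
\]
The number of $w\in\W$ with $J_w=J$ is $O(2^{n}(n+1)!)$.
\end{lemma}

\begin{proof}
The number $v_J$ is a product over the components of $\Delta_p$, of which there are at most three. Take a component of rank $m$ with $n'\ge1$ omitted nodes. It contributes $N\ge n'm/2$ factors, since each path in the diagram from an omitted node to any node gives a root. By Lemma \ref{decay}, a factor of height $h$ is at most $3(Dh)^{-\kappa}$.

If $m$ is bounded, so is $N$, and the contribution is $O((Dm)^{-\kappa n'm})$. If $m$ is large, the component is classical, and only $O(H^2)$ coroots of height at most $H$ involve a given node. So at least half of the factors have $h\ge m^{1/3}$. The contribution is then at most $(3D^{-\kappa}m^{-\kappa/6})^N$, which gives the same bound with a smaller $\kappa$. The Dynkin diagrams show that $m\gg r$ for $K$ and $m\gg d$ for the other components. This proves the first assertion.

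An element $w$ with $wJ\subset\Delta$ is determined by the cone in $J^\perp$ on which $w^{-1}\Delta\setminus J$ is positive. This cone is a chamber of the arrangement cut out by the roots, and $\dim J^\perp=n+1$. In the classical types the arrangement is of type $A_{n+1}$ or is contained in one of type $B_{n+1}$. So it has at most $2^{n+1}(n+1)!$ chambers. In the exceptional types the number is bounded.
\end{proof}

In \eqref{term}, the factors $\lambda_\alpha-1$ with $\alpha\in\Phi_p$ are nonzero integers. For $\alpha\notin\Phi_p$, let $s_\alpha$ be the zero of $\lambda_\alpha-1$. Then $|\lambda_\alpha-1|\ge|s-s_\alpha|$, $s_\alpha\in\frac1{120}\Z$ and $s_\alpha\ll r$. We shall use the elementary inequality
\begin{equation}\label{elem}
\frac1{|s-s_0|}\le\frac{2+|s_0|}{\tau(1+|s|)}\qquad(|s-s_0|\ge\tau,\ \ 0<\tau\le1).
\end{equation}

Call $\tau$ \emph{admissible} for $w$ if, throughout $\RR$, the hypothesis of Lemma \ref{Mw} holds and $|s-s_\alpha|\ge\tau$ for all $\alpha\in w^{-1}\Delta\setminus\Phi_p$. For large $Q$, the number $\eta$ is admissible for every $w$.

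\begin{lemma}\label{unbroken}
Let $Q$ be large, $r\ge2$, $w\in\W$ and $K\subset J_w$.
\begin{enumerate}
\item Some $\alpha\in w^{-1}\Delta\setminus\Phi_p$ is not orthogonal to $K$. Every such $\alpha$ satisfies $s_\alpha\ll d$ if $\alpha>0$, and $s_\alpha+c\ll d$ if $\alpha<0$.
\item Some $\tau\gg(d\log^3Q)^{-1}$ is admissible for $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The base $w^{-1}\Delta$ is connected, so it has an element $\alpha\notin K$ adjacent to $K$. If $\alpha$ were in $\Phi_p$, it would be in $\Phi_K$, contrary to linear independence.

For the bound we may assume that $\Phi$ is classical. Suppose that $\alpha>0$. It has nonpositive inner product with every element of $K$. In the usual coordinates, this leaves the following possibilities.
\begin{itemize}
\item If $K=\{\alpha_1,\dots,\alpha_{p-1}\}$, then $\alpha$ is one of $e_p\pm e_h$ $(h>p)$, $e_p$, $2e_p$, $e_{p-1}+e_p$.
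\item If $K=\{\alpha_{p+1},\dots,\alpha_r\}$, then $\alpha=e_i-e_{p+1}$ with $i\le p$.
\end{itemize}
In each case $\h\alpha^\vee\le2d+1$, so $|s_\alpha|\le2d$. If $\alpha<0$, the same argument applies to $-w_p\alpha$ and gives $|s_\alpha+c|\le2d$.

(2) If $I\ll d$, take $\tau=\eta$. By the bounds for $I$ in Section \ref{S2}, only one case remains: $\Phi$ has type $B$, $C$ or $D$, $K=\{\alpha_1,\dots,\alpha_{p-1}\}$ and $d\le r/100$. We show that $\epsilon$ is then admissible. This means that none of the points to be avoided is $z=0$.

No root outside $\Phi_p$ is orthogonal to $K$. So the proof of (1) gives $s_\alpha\ne-c/2$ for all $\alpha\in w^{-1}\Delta\setminus\Phi_p$.

It remains to exclude a chain with $l_j\ge1$ and $a_j\in\{0,1\}$. In such a chain, $\Phi_w$ contains the root with $m=1$ but not the root with $m=-1$. The reverse never happens. So it suffices to show that $\Phi_w\cap\Sigma$ contains equally many roots with $m=1$ and with $m=-1$.

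This set is a union of $W_K$-orbits, because $wK\subset\Delta$. On an orbit $\{e_i+e_h\}_{i\le p}$ or $\{e_i-e_h\}_{i\le p}$, the number $m$ runs in unit steps through an interval of length $p-1$ whose centre has modulus at most $d$. The other orbits are $W_p$-stable, and hence symmetric under $m\mapsto-m$. In both cases the two counts agree.
\end{proof}

\section{Proof of Proposition \ref{main}}\label{S9}

Let $Q$ be large and $z\in\RR$. Note that $|s+c|\ge\max(|s|,c/2)$. For final $w$ we have $M_w=\Theta$ and $a_j=-l_j$. So Lemma \ref{Mw} applies with $\tau=\epsilon$ and gives the bound for $\Theta$.

If $r=1$, then \eqref{approx} holds without error. Let $r\ge2$. We attach $n_1$, $n_2$, $n$ to $J_w$ as in Lemma \ref{vJ}. The term \eqref{term} has $n+1$ linear factors, and at least one of them involves $s$.

\medskip\noindent{\it Terms with $K\not\subset J_w$.}
By Lemma \ref{Mw} and \eqref{elem},
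\[
\omega_{p,w}(s)\ll v_{J_w}\,e^{C\log^2\eta}\,\eta^{-n-1}\frac r{1+|s|}.
\]
There are at most $r^n$ choices of $J_w$, and $n_2<d$. Put $X=(r\log Q)^C$. By Lemma \ref{vJ}, these terms contribute
\[
\ll\frac{e^{C\log^2X}}{1+|s|}\sum_{n_1\ge1}(XQ^{-\kappa r})^{n_1}\sum_{n_2\ge0}X^{n_2}3^{-\kappa n_2^2}\ll\frac{Q^{-\kappa r/2}}{1+|s|}.
\]
Indeed, the last sum is at most $e^{C\log^2X}$, and $\log^2X=o(r\log Q)$.

\medskip\noindent{\it Mixed terms with $K\subset J_w$.}
Here $1\le n=n_2<d$ by Lemma \ref{terms}(2). Take $\alpha$ and $\tau$ from Lemma \ref{unbroken}. Apply \eqref{elem} to this $\alpha$, with $s+c$ in place of $s$ if $\alpha<0$. Since $\delta_1\ge1$ in Lemma \ref{Mw},
\[
\omega_{p,w}(s)\ll v_{J_w}\,Q^{-\kappa}e^{C\log^2\tau}\,\tau^{-n-1}\frac d{1+|s|}.
\]
There are at most $d^n$ choices of $J_w$. With $Y=(d\log Q)^C$, these terms contribute
\[
\ll\frac{Q^{-\kappa}e^{C\log^2Y}}{1+|s|}\,3^{-\kappa d/2}\sum_{n\ge1}Y^n3^{-\kappa n^2/2}\ll\frac{Q^{-\kappa/2}}{1+|s|},
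\]
because $\log^2Y\ll\log^2d+(\log\log Q)^2$.

\medskip\noindent{\it Initial and final terms with $K\subset J_w$.}
The initial elements in question lie in the Weyl group of $\Delta_p\setminus K$, and there is one for each $J\supset K$. Their sum has the form
\[
R(s)=\sum_{K\subset J\subset\Delta_p}\frac{u_J}{s+e_J},\qquad |u_J|\le v_J,\qquad\sum_Ju_J=\nu .
\]
Here $e_J$ is an integer, and $0\le e_J\ll d$ by Lemma \ref{unbroken}(1). The term with $J=\Delta_p$ is $1/s$. By Lemma \ref{terms}(1), the final terms add up to $\Theta(z)R(-c-s)$.

Lemma \ref{vJ} gives
\[
d^2\sum_{K\subset J\ne\Delta_p}v_J\ll(Dd)^{-\kappa d}.
\]
Thus $\nu=1+O((Dd)^{-\kappa})$. For bounded $Dd$, the number $\nu$ takes finitely many values, all positive by Lemma \ref{vol}. Hence $1\ll\nu\ll1$. Moreover, \eqref{elem} gives
\[
R(s)-\frac\nu s=-\sum_{K\subset J\ne\Delta_p}\frac{u_Je_J}{s(s+e_J)}\ll\frac{(Dd)^{-\kappa}}{(1+|s|)^2}.
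\]
Here we take $\tau=\epsilon$ unless $e_J=c/2$. In that case $d\gg r$, and the loss $1/\eta$ is absorbed by $(Dd)^{-\kappa d/2}$. The same estimate holds at $-c-s$. This proves \eqref{approx}. If $d=1$, the only error comes from the terms with $K\not\subset J_w$. So (1) is proved.

For (2), fix the triple and let $z\to\infty$. Lemma \ref{Mw} with $\tau=\frac12$ shows that $M_w\to0$ for mixed $w$. It also shows that $\Theta$ is bounded, and tends to $0$ in $\Re z\ge1$. The sum of all initial terms is $\nu(\Delta_p)/s+O(|s|^{-2})$. Now apply Lemma \ref{terms}(1). \qed

\begin{remark}\label{R3}
Take $F=\Q$, $\Phi=A_r$ and $p=3$, and let $r\to\infty$. The proof shows that $\omega_p(s)\to R(s)$ locally uniformly off the real axis. With $a=\pi/6$ and $b=\zeta(3)/12$,
\[
bR(s)=\frac bs-\frac a{3(s+1)}+\frac{1/4-a/3}{s+2}.
\]
The zeros of $R$ are approximately $-12.17\pm5.75i$. So Hurwitz's theorem forces $T_0>5$.
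\end{remark}

\section{Proof of Proposition \ref{centre}}\label{S10}

In this section $o(1)$ refers to $Q\to\infty$. The function
\[
\mathcal E(z)=\hz_p(s)+\nu\bigl(E(z)+E(-z)\bigr)
\]
is even. It is holomorphic in $|z|\le\eta$, since $E$ has at most a simple pole at $0$. By \eqref{two} and the maximum principle,
\begin{equation}\label{E0}
\mathcal E(0)\ll Q^{-\kappa}\max_{|z|=\eta}|E(z)| .
\end{equation}

If no $l_j$ vanishes, put $A=E$. If $l_j=0$, put $k=k_j$ and define $A$ by
\[
E(z)=A(z)\,\xi(1+kz)/z .
\]
For $|z|\le1/24$, the zeta factors of $A$ have arguments of real part at least $5/4$. So $A'/A\ll I\log^2Q$ there. Hence $A(z)=A(0)(1+o(1))$ for $|z|\le\eta$, and $A(0)>0$. If no $l_j$ vanishes, both assertions now follow from \eqref{E0}.

In the other case we must allow for a zero of $\zeta_F$ very close to $1$. Write $\xi(1+y)=\sum b_ny^n$. Then $b_0=1$, and $b_n\ge0$ by the Hadamard product. As $\zeta_F$ decreases on $(1,2]$,
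\[
y\,\xi'(1+y)/\xi(1+y)\le1+Cy\log D\qquad(0<y\le1).
\]
The right side equals $3/2$ at some $y_0\asymp1/\log D$. So $\sum(n-\frac32)b_ny_0^n\le0$, and therefore $\sum_{n\ge2}b_ny_0^n\le3+b_1y_0$. Since $\eta=o(y_0)$, we obtain
\begin{equation}\label{lin}
\xi(1+y)=1+b_1y+o(1+b_1|y|)\qquad(|y|\le6\eta).
\end{equation}
Thus $\arg\xi(1+ikt)\le\pi/2+o(1)$, and so $\theta(t)\le o(1)$, for $0<t\le\eta$.

The value of $E(z)+E(-z)$ at $0$ is $2A(0)\Lambda$, where
\[
\Lambda=kb_1+\frac{A'(0)}{A(0)}=\sum_{j=1}^I\Bigl(k_j\frac{\xi'}\xi(l_j+1)+O\Bigl(\frac1{l_j+1}\Bigr)\Bigr).
\]
By Lemma \ref{decay} and \eqref{mult}, the error is less than a quarter of the main term for all but $O(1)$ indices $j$. The main term with $j=1$ is $\gg\log Q$. Hence $\Lambda\gg b_1+I$. By \eqref{E0} and \eqref{lin},
\[
\mathcal E(0)\ll Q^{-\kappa}A(0)\,(b_1+I\log^3Q)=o(A(0)\Lambda).
\]
Therefore $\hz_p(-c/2)=-(2\nu+o(1))A(0)\Lambda<0$. \qed

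\section{Proof of Proposition \ref{count}}\label{S11}

The triple is fixed. Put
\[
B(z)=\prod_n\Bigl(1+\frac{z^2}{\gamma_n^2}\Bigr),\qquad U(z)=\frac{\xi_p(z)}{B(z)},\qquad Z(z)=\prod_{j=1}^I\xi(k_jz+l_j+1).
\]
In $\Re z\ge0$, the function $Z$ has no zeros, and $\log Z(z)\ll|z|\log|z|$ for large $|z|$. Let $\vartheta(t)=\arg Z(it)$. Then
\[
\theta(t)=\vartheta(t)-(I-\tfrac12)\pi+o(1)\qquad(t\to\infty).
\]
For $x>0$, Cauchy's formula in the right half-plane and partial summation give, respectively,
\[
\log\frac{Z(x)}{Z(0)}=\int_0^\infty\frac{\vartheta(t)}\pi\,\frac{2x^2\,dt}{t(t^2+x^2)},\qquad
\log B(x)=\int_0^\infty\mathcal N(t)\,\frac{2x^2\,dt}{t(t^2+x^2)} .
\]
By hypothesis, $\mathcal N(t)\ge\vartheta(t)/\pi-I-m-\frac14+o(1)$. The integral of the kernel over $t\ge1$ is $\log(1+x^2)$. Hence
\[
B(x)\ge Z(x)\,x^{-2I-2m-1/2+o(1)}\qquad(x\to\infty).
\]
Proposition \ref{main}(2) gives $\xi_p(x)\asymp Z(x)/x$. Therefore
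\begin{equation}\label{U}
|U(x)|\le x^{2I+2m-1/2+o(1)}.
\end{equation}

The function $U$ is even and of order at most one. So it is a constant times $z^{2e}\prod(1-z^2/\varrho^2)$, where $\pm\varrho$ runs over its nonzero zeros. By Proposition \ref{main}(2), all but finitely many $\varrho$ satisfy $|\Re\varrho|<1<|\Im\varrho|$. For these, $|1-x^2/\varrho^2|\ge1$. If $U$ had at least $2I+2m$ zeros, we would get $|U(x)|\gg x^{2I+2m}$, contrary to \eqref{U}. The zeros come in pairs, so the proposition follows. \qed

\section{Proof of Proposition \ref{pole}}\label{S12}

Here $r\ge2$. For a node $q$ and $i\ne q$, put
\[
m_i=-\langle\alpha_q,\alpha_i^\vee\rangle,\qquad N_q=\sum_{i\ne q}m_i-1,\qquad\phi_i(\alpha)=\langle\varpi_q-\varpi_i,\alpha^\vee\rangle .
\]
Let $\mu=\rho-\varpi_q$. Then $\mu_\alpha=0$ only for $\alpha=\pm\alpha_q$. The set $S=\{\alpha\in\Phi:\mu_\alpha=1\}$ consists of the roots with coroots $\alpha_i^\vee+t\alpha_q^\vee$, where $i\ne q$ and $0\le t\le m_i$.

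A \emph{tail} is a path $p_1,\dots,p_m=q$ in the diagram, with $m\ge2$, such that $N_{p_1}=0$ and $N_{p_i}=1$ for $1<i<m$. For a tail, put $u=\sigma_{p_{m-1}}\cdots\sigma_{p_1}$. We have $\alpha_{p_i}=2\varpi_{p_i}-\varpi_{p_{i-1}}-\varpi_{p_{i+1}}$ for $i<m$, where $\varpi_{p_0}=0$. It follows that
\begin{equation}\label{tail}
u\varpi_{p_1}=\varpi_q-\varpi_{p_{m-1}},\qquad u(\rho-m\varpi_{p_1})=\rho-\varpi_q .
\end{equation}

\begin{lemma}\label{nonzero}
If $Q$ is large and $N_q\ge1$, then $\Omega(\rho-\varpi_q)\ne0$.
\end{lemma}

\begin{proof}
{\it Case 1: $r$ is large.} Then $\Phi$ is classical and $1,2,\dots,q$ is a tail. By \eqref{tail} and \eqref{res2}, we must show that $\xi_1$ does not vanish at $s=-q$. For $p=1$ we have $d=1$. We use the description of the zeros in the proof of Theorem \ref{T2}(1), which did not involve Proposition \ref{pole}.

In types $A$ and $C$ we have $I=1$, and $\xi_1$ has no real zero. In types $B$ and $D$ we have $I=2$ and $l_2=0$, with $z_2=\frac12$ and $z_2=1$ respectively. The point $s=-q$ has $z\in z_2+\Z_{\ge0}$, and the only positive zero of $\xi_1$ is within $\epsilon$ of $z_2$. So it suffices to show that $\omega_1$ has a pole at $z=z_2$.

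The residue of $\Theta$ at $z_2$ is
\[
\frac{z_2\,\hz(c/2-z_2)}{\hz(2)\,\hz(c/2+z_2)}\ge e^{-C\log D\log r}.
\]
Here we used $\hz(2)\le D^C$. This follows from the class number formula and Friedman's theorem \cite{Fr} that the regulator is at least $0.09$ times the number of roots of unity. Integrate \eqref{approx} over $|z-z_2|=\epsilon$. The error $O(Q^{-\kappa r})$ is smaller than the residue of $\Theta(z)/(s+c)$ when $r$ is large. So $\omega_1$ has a pole.

\medskip\noindent{\it Case 2: $r$ is bounded and $D$ is large.} We show that $\Omega(\mu)>0$. In \eqref{Om}, pair $w$ with $w\sigma_q$, where $w\alpha_q<0$. Put $h(\alpha^\vee)=\h(w\alpha^\vee)$ and $S_w=\{\alpha\in S:h(\alpha^\vee)\ge2\}$. Near $\mu$,
\[
f(w\lambda)=\frac{g_w(\lambda)}{\lambda_{\alpha_q}}\prod_{\alpha\in S_w}(\lambda_\alpha-1)
\]
with $g_w$ holomorphic. Moreover
\[
|g_w(\mu)|\asymp Z_w:=\prod_{\alpha\in\Phi^+}\xi(\mu_\alpha+1)\prod_{\alpha\in\Phi_w}\frac{\xi(\mu_\alpha)}{\xi(\mu_\alpha+1)} .
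\]
The pair contributes to $\Omega(\mu)$ the derivative of $g_w\prod_{S_w}(\lambda_\alpha-1)$ at $\mu$ in the direction $\alpha_q$. This derivative vanishes if $|S_w|\ge2$. If $|S_w|=1$, then $S_w=\{\alpha_i\}$ for some $i$, because $h(\alpha_q^\vee)<0$. The contribution is then $-m_ig_w(\mu)$. So we need only consider $w$ such that $S_w\subset\{\alpha_i\}$ for some neighbour $i$ of $q$.

For such $w$ and $i$, we have $h\le1$ on
\[
B_i=\{\alpha_i^\vee+\alpha_q^\vee\}\cup\{\alpha_j^\vee:j\ne i,q\}.
\]
We claim that $\Phi_w$ contains $X_i=\{\alpha\in\Phi^+:\phi_i(\alpha)>0\}$. If $\alpha\in X_i$, then $\alpha^\vee$ is $\alpha_q^\vee$ plus a sum of elements of $B_i\cup\{\alpha_q^\vee\}$. The summands can be added one at a time so that all partial sums are coroots. (A nonempty sum has positive inner product with $\alpha^\vee$ or negative inner product with the starting coroot. So one summand can be removed from the former or added to the latter, and we use induction.) Along these partial sums, $h$ starts negative, rises by at most one at each step, and never vanishes. This proves the claim.

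We have $X_i=\Phi_{w_i}$, where $w_i^{-1}\Phi^+=\{\phi_i<0\}\cup\{\alpha>0:\phi_i(\alpha)=0\}$. The simple coroots of this positive system are $B_i$ and one more coroot $\beta^\vee$. As $-\alpha_q^\vee-\beta^\vee$ is a nonnegative combination of $B_i$, we have $\mu_\beta\le0$. It follows that $S_{w_i}=\{\alpha_i\}$. Now write
\[
f(w_i\lambda)=\prod_{\alpha\in w_i^{-1}\Phi^+}\xi(\lambda_\alpha+1)\frac{\lambda_\alpha-1}{\lambda_\alpha}\prod_{\alpha\in w_i^{-1}\Delta}\frac1{\lambda_\alpha-1}.
\]
The only negative factor of $g_{w_i}(\mu)$ is $1/(\mu_\beta-1)$. So $w_i$ makes a positive contribution of size $\asymp Z_{w_i}$.

All other contributions are of smaller order. If $S_w=\{\alpha_i\}$ and $w\ne w_i$, then $\Phi_w\supsetneq X_i$. So $Z_w\le D^{-\kappa}Z_{w_i}$ by Lemma \ref{decay}. If $S_w=\emptyset$, the contribution is $O(Z_w(\xi'(1)+\log D))$. In this case $h(\alpha_i^\vee+\alpha_q^\vee)<0$, so $Z_w\le Z_{w_i}/\xi(2)$. Finally,
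\[
\xi(2)\ge D^{\kappa/2}\xi(3/2)\ge D^{\kappa/2}(1+\xi'(1)/2).
\]
Hence $\Omega(\mu)>0$ for large $D$.
\end{proof}

We now prove the proposition. Suppose that $s_0$ is a negative integer with $\Omega(\rho+s_0\varpi_p)\ne0$. Suppose also that, at $s_0$, more roots of $\Sigma$ have $\lambda_\alpha=1$ than $\lambda_\alpha=0$. By \eqref{res1}, $\omega_p$ has a pole at $s_0$. By \eqref{tel}, this point is one of the $z_j$. So it has $z>0$ and is a pole of $\hz_p$.

If $N_p\ge1$, take $q=p$ and $s_0=-1$. The two counts are $N_p+1$ and $1$.

Suppose that $N_p=0$. Since $G/P$ is not a projective space, $p$ is an end of a diagram of type $B_r$ $(r\ge3)$, $D$, $E$ or $F_4$, or it is the short node of $G_2$. In each case there is a tail $p=p_1,\dots,p_m=q$ with $N_q=2$. Take $s_0=-m$. By \eqref{tail}, $u\Sigma=\{\phi_i>0\}$ with $i=p_{m-1}$. This set contains two elements of $S$ and exactly one of $\pm\alpha_q$. So the two counts are $2$ and $1$.

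In both cases $\Omega(\rho+s_0\varpi_p)=\Omega(\rho-\varpi_q)\ne0$ by Lemma \ref{nonzero}. \qed

\section{Appendix: The volume hypothesis}

We recall how Lemma \ref{vol} follows from reduction theory; compare \cite{We2}. Since $\nu$ is multiplicative over components, it is enough to treat $\nu(\Delta)$. The terms of $\omega$ that survive all $r$ residues correspond to the subsets $J\subset\Delta$. Let $v'_J$ be defined like $v_J$, with $\Phi$ in place of $\Phi_p$. Then
\[
\nu(\Delta)=\sum_{J\subset\Delta}(-1)^{|\Delta\setminus J|}\,v'_J\prod_{\beta\in\Delta\setminus J}\langle2\rho-2\rho_J,\beta^\vee\rangle^{-1}.
\]

Let $G$ be the simply connected Chevalley group of type $\Phi$. Let $H$ be the Iwasawa projection of $G(\mathbb A_F)$ for the standard maximal compact subgroup. Call $g$ semistable if $\varpi_i(H(\delta g))\le0$ for all $i$ and all $\delta\in G(F)$. Let $\hat\tau_J$ be the characteristic function of the cone on which $\varpi_i>0$ for all $\alpha_i\notin J$. We use two known facts.

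First, the canonical parabolic reduction exists and is unique (\cite{Be,We2}; see also \cite[\S2]{Ch}). By Langlands' combinatorial lemma, the characteristic function of the semistable set is therefore
\[
\sum_{J\subset\Delta}(-1)^{|\Delta\setminus J|}\sum_{\delta\in P_J(F)\backslash G(F)}\hat\tau_J(H(\delta g)).
\]
Second, by unfolding and Langlands' volume formula \cite{La,Lai}, the mean of the inner sum over $G(F)\backslash G(\mathbb A_F)$ is $v'_J\prod_{\beta\notin J}\langle2\rho-2\rho_J,\beta^\vee\rangle^{-1}$. Thus $\nu(\Delta)$ is the proportion of semistable points. It remains to find an open set of such points.

Let $N$ be the unipotent radical of the Borel subgroup, and let $v$ be an archimedean place. Choose $x\in N(F_v)$ with no simple root coordinate in $F$. Then $yx$ is regular unipotent at $v$ for every $y\in N(F)$. Write $\delta=bwy$ by the Bruhat decomposition. Then $-\varpi_i(H(\delta x))$ is the sum over all places of $\log\|e\,wyx\|$, where $e$ is the extreme weight vector of norm one whose line is fixed by the $i$th maximal parabolic subgroup.

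Each local norm is at least $1$, because $yx$ does not change the component along $ew$. The norm at $v$ exceeds $1$ unless $yx$ fixes $ew$. A regular unipotent element lies in only one parabolic subgroup of each type. So $\varpi_i(H(\delta x))<0$ unless $\delta$ lies in the $i$th maximal parabolic subgroup. Only finitely many cosets of that subgroup give a value above $-1$. Hence every $g$ near $x$ with all $\varpi_i(H(g))<0$ is semistable. This proves Lemma \ref{vol}. \qed

\end{document}
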